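# Matrix Quantum Groups of Type $A$ at Roots of Unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a Hecke operator with parameter $q$ over an arbitrary field. If $(q^2+1)(q^3+1)\neq0$, we show that the comodule category of its matrix bialgebra is braided equivalent to that of a standard quantum matrix super semi-group. For closed $R$ the same holds for the Hopf envelopes. In particular, an even Hecke symmetry of rank $m$ has the representation category of quantum $GL(m)$, also at roots of unity and in positive characteristic. For every excluded value of $q$ the statement on bialgebras is false.

## 1. Introduction

A *Hecke operator* with parameter $q\ne0$ on a finite dimensional space $V\neq0$ is a solution $R$ of the braid relation with $(R+1)(R-q)=0$. It defines a matrix bialgebra $E_R$, a symmetric algebra $S_R$, an exterior algebra $\Lambda_R$, and an action of the Hecke algebra $\mathcal H_k$ on $V^{\otimes k}$. A closed Hecke operator is called a *Hecke symmetry*, and the Hopf envelope of $E_R$ is then denoted by $H_R$. It is *even of rank $m$* if $\Lambda_R$ has top degree $m$.

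The standard Hecke symmetry $R_{m|n}$ acts on a space with basis $v_1,\dots,v_{m+n}$. It multiplies $v_i\otimes v_i$ by $q$ for $i\le m$ and by $-1$ for $i>m$, and for $i<j$
$$v_i\otimes v_j\mapsto v_j\otimes v_i,\qquad v_j\otimes v_i\mapsto q\,v_i\otimes v_j+(q-1)\,v_j\otimes v_i .$$

Phùng Hô Hai [H1] proved that the comodule category of $H_R$, for even $R$, depends only on $q$ and the rank. He assumed that the characteristic is zero and that $q$ is not a nontrivial root of unity. Under the same assumptions he later treated all Hecke symmetries [H2]. Bichon [B1] and Mrozinski [Mr] allowed roots of unity in rank two.

The closest work for general $q$ is due to Skryabin [S1, S2]. His results on Koszulness and Hilbert series assume the *1-dimensional source condition*: each indecomposable summand of $V^{\otimes k}$ is a summand of a module induced from a character of a parabolic subalgebra. He asked whether all closed Hecke operators satisfy it. His classification by rank [S2, Theorem 6.3] concerns bialgebras with finite dimensional $\Lambda_R$ and assumes the stronger trivial source condition. We need neither hypothesis.

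**Main Theorem.** *Let $K$ be any field, and let $R$ be a Hecke operator over $K$ whose parameter satisfies*
$$(q^2+1)(q^3+1)\neq0 .$$
*Then the Hilbert series of $S_R$ is $\prod_{j=1}^n(1+y_ju)\big/\prod_{i=1}^m(1-x_iu)$ with all $x_i,y_j>0$, and the following hold.*

1. *For every $k$, the $\mathcal H_k$-modules defined by $R$ and by $R_{m|n}$ have the same indecomposable summands, apart from multiplicities.*
2. *There is a braided monoidal equivalence between the comodule categories of $E_R$ and $E_{R_{m|n}}$ which matches the fundamental comodules.*
3. *If $R$ is closed, the same is true for $H_R$ and $H_{R_{m|n}}$.*

*If $(q^2+1)(q^3+1)=0$, there is a Hecke operator with parameter $q$ for which 1 and 2 fail for all $m,n$.*

In the stated range this answers Skryabin's question, even without closedness. By [S1, Theorems 3.1 and 6.2], the algebras $S_R,\Lambda_R,E_R$ are then always Koszul. The range includes $q=1$ in every odd characteristic. In characteristic two we show that the question has a negative answer.

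Our counterexample for $q=-1$ is closed, but those for the other excluded values are not. For those values we do not know whether closedness restores the theorem. Proposition 4.3.2 gives an exact criterion in the even case.

Section 2 determines the composition factors of $V^{\otimes k}$ by combining a positivity estimate with Galois conjugation. Section 3 determines the direct summands by means of an idempotent of Steinberg type. The use of Steinberg modules as test objects is suggested by [CEOP]. Section 4 treats comodules and the exceptional parameters. The Appendix contains the facts on Hecke algebras that we use.

*Notation.* Let $p\ge0$ be the characteristic of $K$. Let $e$ be the least integer with $1+q+\dots+q^{e-1}=0$, or $e=\infty$ if there is none. The hypothesis of the Main Theorem means
$$e\notin\{2,4,6\},\qquad (e,p)\neq(3,2).$$
We put $X_k=V^{\otimes k}$ and $v=\dim V$. The corresponding module for $R_{m|n}$ is $X_k^\circ$. We write $\operatorname{add}Y$ for the class of summands of direct sums of copies of $Y$.

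A *signed Young module* is a summand of a direct sum of modules induced from characters of parabolic subalgebras; $X_k^\circ$ is an example. A *hook partition* is one with $\lambda_{m+1}\le n$. We put $\sigma_m=(m-1,\dots,1,0)$. Assertion 1 is unaffected by field extension, so $K$ is algebraically closed in Sections 2 and 3 and in the Appendix.

## 2. The Composition Factors of the Tensor Powers

### 2.1. A Rational Function

Assume $e<\infty$. The characters $\operatorname{ch}P=\sum_\lambda\dim\operatorname{Hom}(P,S^\lambda)\,s_\lambda$ of projective modules span a ring $K_0$ of symmetric functions, and $K_0\otimes\mathbb Q=\mathbb Q[p_k: e\nmid k]$. By Frobenius reciprocity,
$$d(\operatorname{ch}P)=\dim\operatorname{Hom}_{\mathcal H_k}(P,X_k)$$
defines a ring homomorphism $d:K_0\to\mathbb Z$.

Let $x,y$ be multisets of $m$ and $n$ nonzero complex numbers. Evaluate symmetric functions at $(x|y)$ by $p_k\mapsto\sum x_i^k+(-1)^{k-1}\sum y_j^k$. We say that $(x|y)$ *describes* $R$ if $d(g)=g(x|y)$ for all $g\in K_0$. Pairing with projective modules then gives
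$$[X_k]=\sum_{\lambda\vdash k}s_\lambda(x|y)\,[S^\lambda]\tag{1}$$
in the complexified Grothendieck group. Only hook partitions contribute, and all their coefficients are positive if $x$ and $y$ are positive [BR]. The operator $R_{m|n}$ is described by $(1,\dots,1|1,\dots,1)$.

**Lemma 2.1.1.** *There is an $l$ such that no $D^\mu$ with at least $l$ rows is a composition factor of any $X_k$.*

*Proof.* The first $l$ ladders form an $e$-core $\kappa_l$. The nodes of each ladder can be filled in any order, so
$$\dim S^{\kappa_l}\ge\prod_{j\le l}\lceil j/(e-1)\rceil!\,.$$
For large $l$ this exceeds $v^{|\kappa_l|}$, so the simple module $S^{\kappa_l}$ does not occur in $X_{|\kappa_l|}$.

An $e$-regular $\mu$ with at least $l$ rows contains $\kappa_l$. By A.1(c), the restriction of $D^\mu$ contains $S^{\kappa_l}$. Since $X_k$ restricts to a multiple of $X_{|\kappa_l|}$, it cannot have $D^\mu$ as a factor. ∎

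By a *coset* we mean a coset in $\mathbb C^\times$ of the group of $e$-th roots of unity.

**Lemma 2.1.2.** *There is a unique finitely supported $f:\mathbb C^\times\to\mathbb Z_{\ge0}$ which has a zero on every coset and satisfies $d(p_k)=\sum_zf(z)z^k$ for $e\nmid k$. It is invariant under all field automorphisms of $\mathbb C$.*

*Proof.* The character of the projective cover of $D^\mu$ is $s_\mu$ plus terms lower in dominance order. By Lemma 2.1.1, $d$ therefore kills every element of $K_0\otimes\mathbb C$ which vanishes in $l-1$ variables. Put $\zeta=\exp(2\pi i/e)$ and
$$Q(u)=\exp\sum_k(1-\zeta^k)p_ku^k/k .$$
Its coefficients lie in $K_0\otimes\mathbb C$. In $l-1$ variables it equals $\prod(1-\zeta z_iu)/(1-z_iu)$, so the Hankel minors of order $l$ of its nonconstant coefficients vanish. They vanish under $d$ as well. By Kronecker's criterion $d(Q)$ is rational, say $d(Q)=\prod_z(1-zu)^{-a(z)}$.

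The sums $\sum a(z)z^k$ vanish for $e\mid k$, so $a$ has sum zero on each coset. Hence $a(z)=f(z)-f(\zeta^{-1}z)$, where $f$ is determined up to a constant on each coset. Normalizing its minimum on each coset to zero gives existence and uniqueness. Invariance follows from uniqueness, because $d(p_k)\in\mathbb Q$. ∎

### 2.2. The Position of the Poles

**Lemma 2.2.1.** *If $z,z'$ lie in one coset and $f(z)>f(z')$, then $\operatorname{Re}z>\operatorname{Re}z'$.*

*Proof.* Write $z'=\omega z$. Let $z_1,\dots,z_r$ list the support of $f$ with multiplicities, so that $\sum z_i=v$. On symmetric polynomials in $r$ variables consider Macdonald's operator
$$Dg=\sum_i\prod_{j\ne i}\frac{\omega z_i-z_j}{z_i-z_j}\;g(z_1,\dots,\omega z_i,\dots,z_r).$$
It multiplies $s_\lambda$ by $\sum_i\omega^{\lambda_i+r-i}$. This number has modulus at most $r$ and depends only on the block of $\lambda$.

Write $p_1^k=\sum_Bg_B$, where $g_B$ is the character of the block ideal $B$ of $\mathcal H_k$. The value $g_B(z_1,\dots,z_r)=d(g_B)$ is the dimension of the $B$-component of $X_k$. These values are nonnegative and add up to $v^k$. Hence
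$$|(Dp_1^k)(z_1,\dots,z_r)|\le r\,v^k .$$
On the other hand,
$$(Dp_1^k)(z_1,\dots,z_r)=\frac1{\omega-1}\sum_{w\ne0}\operatorname{Res}_w\left(\prod_j\frac{\omega w-z_j}{w-z_j}\cdot\frac{(v+(\omega-1)w)^k}{w}\right).$$
This is immediate for distinct $z_j$ and follows in general by continuity.

The product has a pole at $w=z$, since $f(z)>f(\omega z)$. If $b=v+(\omega-1)z$ is nonzero, this pole contributes $b^k$ times a nonzero polynomial in $k$. Different poles give different $b$. The estimate therefore forces $|v+z'-z|\le v$, whence $\operatorname{Re}(z'-z)<0$. ∎

We shall need the following nondegeneracy condition.

**(N)** *All $x_i+y_j$ are nonzero. There are arbitrarily large integers $t$, powers of $p$ if $p>0$, such that $x_i^{et}=x_j^{et}$ implies $x_i=x_j$, and $y_i^{et}=y_j^{et}$ implies $y_i=y_j$.*

**Proposition 2.2.2.** *If $e\notin\{2,4,6\}$ and $(e,p)\ne(3,2)$, then $R$ is described by a pair $(x|y)$ satisfying* (N).

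*Proof.* Write $f$ as the sum of the indicator functions of its nonempty level sets $\{z\in O:f(z)\ge c\}$, where $O$ is a coset and $c\ge1$. By Lemma 2.2.1 each level set is an arc of consecutive points of $O$, and it is not all of $O$. Its Galois conjugates are level sets too.

An interval $I\subset\mathbb Z/e$ with $2\le|I|\le e-2$ satisfies $|I\cap(I+s)|=|I|-1$ only for $s=\pm1$. So $sI$ can be an interval for every unit $s$ only if $\pm1$ are the only units, which would force $e\in\{4,6\}$. Thus every level set has the form $\{x_i\}$ or $O\setminus\{-y_j\}$.

The resulting multisets $x,y$ are Galois stable and describe $R$. By Lemma 2.2.1, each of their elements has the strictly largest real part in its coset. They therefore lie in the sector $|\arg z|<\pi/e$. In particular $x_i+y_j\neq0$.

Suppose $x_i/x_j$ is a root of unity of order $h>1$. By Galois stability, every primitive $h$-th root of unity then has $|\arg|<2\pi/e$. But some primitive $h$-th root has $|\arg|\ge\pi/3$. This bound improves to $\pi/2$ if $h\neq6$, and to $2\pi/3$ if $h$ is odd.

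Hence either $e=5$ and $h=6$, or $e=3$ and $h$ is even. In neither case does $h$ divide $et$, where $t$ is a power of $p$, or any odd number if $p=0$. The same argument applies to $y$. ∎

## 3. The Direct Summands of the Tensor Powers

Until the end of the proof of Theorem 3.3.1 we assume the following:

- $3\le e<\infty$;
- $R$ is described by a pair $(x|y)$ satisfying (N);
- $p\ne2$ if $e=3$ and $mn\neq0$.

Fix a large $t$ as in (N), and put $\ell=et$, $\alpha_0=(t-1)\sigma_m$, $\beta_0=(t-1)\sigma_n$.

### 3.1. An Idempotent of Steinberg Type

Let $\alpha,\beta$ be partitions with at most $m$ and $n$ parts. Let $\rho(\alpha|\beta)$ be the hook partition whose first $m$ rows and first $n$ columns have lengths
$$n+(e-1)(m-i)+e\alpha_i,\qquad m+e-2+(e-1)(n-j)+e\beta_j .$$
Put $\rho=\rho(\varnothing|\varnothing)$.

**Lemma 3.1.1.** *The partition $\rho$ is an $e$-core, and the hook partitions with core $\rho$ are exactly the $\rho(\alpha|\beta)$. Moreover,*
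$$s_{\rho(\alpha|\beta)}(x|y)=s_\rho(x|y)\,s_\alpha(x^e)\,s_\beta(y^e),\tag{2}$$
*and this is nonzero for $(\alpha|\beta)=(\alpha_0|\beta_0)$.*

*Proof.* Put $s=n-m$. In the set $\{\mu_i-i\}$, call the elements $\ge s$ beads and the missing integers $<s$ gaps. A hook partition has at most $m$ beads and at most $n$ gaps. Its core is encoded by the number of beads minus the number of gaps in each residue class.

The partition $\rho(\alpha|\beta)$ has beads $s+e(\alpha_i+m-i)$ and gaps $s+1-e(\beta_j+n-j+1)$. Since $s$ and $s+1$ are different residues, the first assertion follows.

For the rest, use the factorization theorem of [BR]: a hook partition with $\lambda$ to the right of the rectangle $(n^m)$ and $\nu'$ below it has Schur function $s_\lambda(x)s_\nu(y)\prod(x_i+y_j)$. The bialternant formula gives $s_{(e-1)\sigma_m+e\alpha}(x)=s_{(e-1)\sigma_m}(x)\,s_\alpha(x^e)$. It also gives
$$s_{(\ell-1)\sigma_m}(x)=\prod_{i<j}\frac{x_i^\ell-x_j^\ell}{x_i-x_j},$$
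which is nonzero by (N). The same formulas apply to $y$. ∎

We use the notation of A.1 for affine Hecke modules. With $\kappa=(e-1)\sigma_m$, put $\Delta_+(\alpha)=1_\kappa S^{\kappa+e\alpha}$, and shift its residues so that its words begin with $0$. Define $\Delta_-(\beta)$ in the same way with $n$ in place of $m$, and twist it by the sign involution. The words of these modules are shuffles of words $(0,1,2,\dots)$, respectively $(0,-1,-2,\dots)$, of lengths divisible by $e$.

The row part and the column part of $\rho(\alpha|\beta)/\rho$ share no row or column. Each of their rows, respectively columns, starts with residue $n-m+1$. Shifting this residue to $0$ from now on, we obtain
$$[1_\rho S^{\rho(\alpha|\beta)}]=[\Delta_+(\alpha)\circ\Delta_-(\beta)].\tag{3}$$

Let $\mathcal C_+$ and $\mathcal C_-$ be the sets of composition factors of all $\Delta_+(\alpha)$ and all $\Delta_-(\beta)$. Their members are imaginary in the sense of A.1(d), and their words end in $e-1$ and $1$ respectively. So these are their colours. Consequently, for $E_\pm\in\mathcal C_\pm$, the module $E_+\circ E_-$ is simple and determines $E_+$ and $E_-$.

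By Lemmas A.3 and A.5, the modules $L_+=\Delta_+(\alpha_0)$ and $L_-=\Delta_-(\beta_0)$ are simple, and they occur in no other $\Delta_+(\alpha)$ or $\Delta_-(\beta)$. Put $L=L_+\circ L_-$.

Let $N=|\rho(\alpha_0|\beta_0)|$. By Lemma A.3 there is a unique simple $\mathcal H_N$-module $D_0$ with $1_\rho D_0=L$. Let $\varepsilon$ be a primitive idempotent belonging to $D_0$. By (3), $\rho(\alpha_0|\beta_0)$ is the only hook partition whose Specht module contains $D_0$, and it contains it once. So (1) and Lemma 3.1.1 give
$$\dim\varepsilon X_N=s_{\rho(\alpha_0|\beta_0)}(x|y)\neq0 .\tag{4}$$
For an $\mathcal H_{N+k}$-module $Y$, we let $\mathcal H_k$ act on $\varepsilon Y$ through the last $k$ letters.

**Lemma 3.1.2.** *Let $k<\ell$, and let $D$ be a composition factor of $X_{N+k}$ in the block with core $\rho$. Then $\varepsilon D$ is a signed Young module.*

*Proof.* For a simple affine Hecke module $L'$, write $Y[L']$ for the result of applying to $Y$ a primitive idempotent belonging to $L'$ on the initial letters. The idempotent is taken in a sufficiently large finite dimensional quotient. By Lemma A.3, $\varepsilon D\cong(1_\rho D)[L]$. If this is nonzero, then $1_\rho D=E_+\circ E_-$ with $E_\pm\in\mathcal C_\pm$, by (1), (3) and Lemma A.3.

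Restrict $E_+\circ E_-$ to the initial $N-|\rho|$ letters and the last $k$ letters, and apply the Mackey filtration. The content $\nu$ of an initial segment of a word of $E_\pm$ satisfies $\nu_0\ge\nu_i$ for all $i$. The sum of two such contents is a multiple of $\delta$ only if both are. In that case the initial composition factors again belong to $\mathcal C_\pm$. Their product is $L$ only if they are $L_+$ and $L_-$. Hence only one Mackey layer contributes.

On modules with factors in $\mathcal C_+$ and $\mathcal C_-$, the exact functors $(Y_+\circ Y_-)[L]$ and $Y_+[L_+]\otimes Y_-[L_-]$ have the same dimensions on simple objects. They are represented by the same projective module and so are isomorphic. Thus
$$(E_+\circ E_-)[L]\cong\operatorname{Ind}\bigl(E_+[L_+]\boxtimes E_-[L_-]\bigr).$$
Both factors are signed Young modules, by Lemmas A.3 and A.5. ∎

### 3.2. The Case $e=3$

Here the trivial and sign modules have nonsplit extensions, and one more step is needed.

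**Lemma 3.2.1.** *Let $e=3$. The component of $\varepsilon X_{N+3}$ coming from the block with core $\rho$ is a semisimple $\mathcal H_3$-module.*

*Proof.* If $mn=0$, its factors are all trivial or all sign modules, and such modules have no self-extensions by the proof of Lemma A.2. Assume $mn\neq0$.

Put $c=\sum x_i^3+\sum y_j^3$. By (1), (2) and Pieri's rule, the component has dimension $c\dim\varepsilon X_N$. The other components are projective, by Lemma A.4. Let $\theta$ be the number of one-dimensional summands of $X_3$; these are not projective. Since $\varepsilon X_{N+3}=\varepsilon X_N\otimes X_3$, it suffices to prove $\theta\ge c$.

Let $Y$ be an affine Hecke module of content $w\delta$ with imaginary composition factors. Let $Y^\natural$ be the sum of its word spaces for the concatenations of $w$ triples $012$ (colour $+$) and $021$ (colour $-$). Pass to the KLR presentation [BK]. Crossing the last two letters of the $i$-th triple gives operators $a_i$, from $+$ to $-$, and $a_i'$, from $-$ to $+$.

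We use the following part of [KM, Theorem A] and its construction; see also [Ev, EK]. The group $\mathfrak S_w$ acts on $Y^\natural$, permuting the positions of the colours and of the operators $a_i,a_i'$. A simple transposition acts as the crossing of two adjacent triples, plus a scalar $\xi_\pm$ when both triples have colour $\pm$. Here $\xi_+=-\xi_-\in\{1,-1\}$. Twisting by the sign character if necessary, we take $\xi_+=1$.

We first compute this action for $Y=\Delta_+(\alpha)\circ\Delta_-(\beta)$. The reflection principle for standard skew tableaux expresses $[\Delta_+(\alpha)]$ as the Jacobi–Trudi determinant in the one-dimensional modules with words $(012)^{\alpha_i-i+j}$. The same holds for $\Delta_-(\beta)$ with $021$.

For an induction product of such one-dimensional modules, only shuffles of whole triples contribute to $Y^\natural$. The translates of the generating vector form a basis of $Y^\natural$, by triangularity. So $Y^\natural$ is induced from the character of the Young subgroup which is trivial on the $+$ factors and sign on the $-$ factors. Hence the part of $(\Delta_+(\alpha)\circ\Delta_-(\beta))^\natural$ with colours $+^{|\alpha|}-^{|\beta|}$ has class $[S^\alpha\boxtimes S^{\beta'}]$, now as a module over symmetric groups.

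Let $Y_w$ be the component of content $w\delta$ in $1_\rho X_{|\rho|+3w}$. In $Y^\natural_{|\alpha_0|+|\beta_0|+r}$ take the part whose colours begin with $+^{|\alpha_0|}-^{|\beta_0|}$. Apply to it primitive idempotents belonging to the symmetric group modules $S^{\alpha_0}$ and $S^{\beta_0'}$, and call the result $Z_r$. By (1)–(3), Lemma A.5 for $q=1$, and Pieri's rule,
$$\dim Z_r=c^r\dim Z_0,\qquad \dim Z_0=s_{\rho(\alpha_0|\beta_0)}(x|y)\ne0 .$$

Take $r=mn+1$; we may assume $r<t$. Let $Z_r^\pm$ be the part of $Z_r$ whose last $r$ colours are all $\pm$. By Lemma A.5, the $\mathfrak S_r$-module $Z_r^+$ is filtered by summands of permutation modules $M^\gamma$ with at most $m$ parts. Likewise $Z_r^-$ is filtered by summands of modules $M^\gamma\otimes\mathrm{sgn}$ with at most $n$ parts.

Since $r>mn$ and $p\ne2$, Mackey's formula shows that there is no nonzero homomorphism between $Z_r^+$ and $Z_r^-$ in either direction. The product of the $a_i$ over the last $r$ positions is such a homomorphism, and so is the product of the $a_i'$. Both therefore vanish. Conjugating by permutations, we obtain the following for arbitrary $r$: a product of $mn+1$ operators $a_i$, or of $mn+1$ operators $a_i'$, at distinct positions among the last $r$ vanishes on $Z_r$.

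Modulo $a_i$ and $a_i'$, the two colours of the $i$-th triple split apart and its $\mathcal H_3$-action becomes semisimple. So the radical of that copy of $\mathcal H_3$ acts through the ideal generated by $a_i$ and $a_i'$. Consequently, any product of radicals at more than $2mn$ positions kills $Z_r$.

Now $Z_r$ is an $\mathcal H_3^{\otimes r}$-summand of $Z_0\otimes X_3^{\otimes r}$, cut out by the contents of the triples. Its indecomposable summands are outer products of summands of $X_3$, with at most $2mn$ non-simple factors. Thus
$$c^r\le\sum_{j\le 2mn}\binom rj v^{3j}\theta^{r-j}$$
for all $r$. Letting $r\to\infty$ gives $c\le\theta$. ∎

### 3.3. The Decomposition

**Theorem 3.3.1.** *Under the assumptions of this section, $\operatorname{add}X_k\subset\operatorname{add}X_k^\circ$ for all $k$. Equality holds if $x$ and $y$ are positive.*

*Proof.* We prove the following by induction on $k<\ell$. If $Y$ is a subquotient of a direct sum of copies of $X_{N+k}$, then $\varepsilon Y$ is a signed Young module and
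$$\varepsilon Y\cong\bigoplus_D(\varepsilon D)^{\oplus[Y:D]},\tag{5}$$
where $D$ runs over the simple modules. For $k\le2$ this is clear, because $\mathcal H_k$ is semisimple.

Let $k\ge3$, and suppose first that $Y$ is simple. If its block has core $\rho$, apply Lemma 3.1.2. Otherwise, by Lemma A.4, $\varepsilon Y$ is a summand of the module induced from its restriction to $\mathcal H_{k-1}$. That restriction is a signed Young module by induction, hence so is $\varepsilon Y$.

For general $Y$ use induction on the length. Apply $\varepsilon$ to an exact sequence $0\to Y'\to Y\to Y''\to0$ with nonzero ends. If $e\neq3$, the result splits by Lemma A.2. If $e=3$, restrict the sequence to $\mathcal H_{N+3}$ and decompose it into blocks. After applying $\varepsilon$, the terms from the block with core $\rho$ are semisimple over $\mathcal H_3$, by Lemma 3.2.1. The other terms are projective, by Lemma A.4. So the sequence splits over $\mathcal H_3$, and Lemma A.2 applies again. This proves (5).

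Now $\varepsilon X_{N+k}=\varepsilon X_N\otimes X_k$ is a nonzero multiple of $X_k$, by (4). The same argument, with the same $\varepsilon$, applies to $R_{m|n}$. By (1), every composition factor of $X_{N+k}$ occurs in $X^\circ_{N+k}$, and the converse holds if $x,y$ are positive. Comparing (5) for the two operators proves the theorem for $k<\ell$. Finally, $\ell$ can be taken arbitrarily large. ∎

**Lemma 3.3.2.** *Let $R$ be any Hecke operator with $q\neq-1$. Then $d$ is the restriction of the homomorphism of symmetric functions given by $h_k\mapsto\dim S_R^k$. It is also the restriction of the one given by $s_{(1^k)}\mapsto\dim\Lambda_R^k$.*

*Proof.* We have $\dim\operatorname{Hom}(X_k,M^\gamma)=\prod_i\dim S_R^{\gamma_i}$. By the theory of Young modules [Ma, Chapter 4], a projective module $P$ is an integral combination of the $M^\gamma$ in the split Grothendieck group, and $\operatorname{ch}P$ is the same combination of the $h_\gamma$. Since $\mathcal H_k$ is a symmetric algebra, $\dim\operatorname{Hom}(X_k,P)=\dim\operatorname{Hom}(P,X_k)$. This proves the first assertion. The sign involution gives the second. ∎

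*Proof of assertion 1 and of the formula for the Hilbert series.* The modules $X_k$ are signed Young modules. For $e=\infty$ this is trivial, and otherwise it follows from Proposition 2.2.2 and Theorem 3.3.1. By [S2, Theorem 3.8], the Hilbert series of $S_R$ then has the form $\prod(1+\tilde y_ju)/\prod(1-\tilde x_iu)$ with positive $\tilde x,\tilde y$. By Lemma 3.3.2, the pair $(\tilde x|\tilde y)$ describes $R$.

If $e=\infty$, formula (1) finishes the proof. If $e<\infty$, the positive pair $(\tilde x|\tilde y)$ satisfies (N). Theorem 3.3.1 applied to this pair gives $\operatorname{add}X_k=\operatorname{add}X_k^\circ$. ∎

## 4. Comodules of $E_R$ and $H_R$

### 4.1. The Matrix Bialgebra

The dual of the $k$-th component of $E_R$ is $\operatorname{End}_{\mathcal H_k}X_k$. Suppose that a second operator $R'$, with the same parameter and with tensor powers $X_k'$, satisfies $\operatorname{add}X_k=\operatorname{add}X_k'$ for all $k$. Then the bimodules $\operatorname{Hom}_{\mathcal H_k}(X_k,X_k')$ give Morita equivalences which send $X_k$ to $X_k'$. By [S1, Theorem 7.2] they form a braided monoidal equivalence. Thus assertion 2 follows from assertion 1.

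### 4.2. The Hopf Envelope

Assertion 3 follows from the next theorem, in which $K$ and $q$ are arbitrary.

**Theorem 4.2.1.** *Let $R,R'$ be Hecke symmetries with the same parameter, such that $\operatorname{add}X_k=\operatorname{add}X_k'$ for all $k$. Then the comodule categories of $H_R$ and $H_{R'}$ are braided monoidally equivalent, with $V$ corresponding to $V'$.*

*Proof.* Consider words in $V,V^*$, and diagrams built from crossings $\tau^{\pm1}$ and the maps $\mathrm{ev}:V^*\otimes V\to K$ and $\mathrm{db}:K\to V\otimes V^*$. Let $\omega,\omega'$ be their evaluations by $R,R'$. Put $\mathrm{ev}'=\mathrm{ev}\,\tau_{V,V^*}$ and $\gamma=\mathrm{ev}'\,\mathrm{db}$. We use three facts from the skein calculus of [H1, §§2.1, 2.3], which depend only on closedness and the Hecke relation:

- closing the right strand of $R$ with $\mathrm{db}$ and $\mathrm{ev}'$ gives the identity;
- the scalar $c=q^{-1}-(1-q^{-1})\gamma$ is nonzero;
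- every diagram from $V^{\otimes k}$ to itself equals an element of $\mathcal H_k$ depending only on $q$ and $\gamma$.

*Step 1: a relation in the Hecke algebra.* Some simple module is not a composition factor of any $X_k$. This follows from Lemma 2.1.1, or from (1) if $e=\infty$. Choose such a module $D^+$ over $\mathcal H_{N+1}$ with $N$ minimal. Let $I$ be the ideal generated by its primitive idempotent, so that $I$ kills $X_{N+1}$ and $X'_{N+1}$. Let $D$ be a simple submodule of $\operatorname{Res}D^+$. By minimality, $D$ occurs in $X_N$.

Let $\mathcal E$ be the projection of $\mathcal H_{N+1}=\mathcal H_N\oplus\mathcal H_NT_N\mathcal H_N$ onto $\mathcal H_N$. Since $D^+$ is a quotient of $\operatorname{Ind}D$, the submodule $I\cdot\operatorname{Ind}D$ is nonzero. The map $\mathcal E\otimes1:\operatorname{Ind}D\to D$ identifies induction with coinduction, so it kills no nonzero submodule. Hence the ideal $\mathcal E(I)$ acts nontrivially on $D$, and it contains an idempotent $\epsilon$ with $\epsilon D\neq0$. We have found an element
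$$\epsilon+\sum_jh_jT_Nh_j'\in I,\qquad h_j,h_j'\in\mathcal H_N,\quad\epsilon X_N\neq0 .\tag{6}$$
Closing the last strand shows that $\gamma\epsilon+\sum h_jh_j'$ kills $X_N$. The same holds for $R'$ with its own value of $\gamma$. As $X_N$ and $X_N'$ have the same annihilator, the two values agree.

Let $\mathcal T$ be the rigid category of words and linear combinations of diagrams, where two morphisms are identified if they agree under both $\omega$ and $\omega'$.

*Step 2: removing the duals.* For $g\in\operatorname{End}(V^{\otimes N}\otimes V)$, define an endomorphism of $V^{\otimes N}\otimes V^*$ by
$$g^\sharp=(1\otimes\mathrm{ev}'\otimes1)\,(g\otimes\tau^{-1}_{V^*,V^*})\,(1\otimes\mathrm{db}\otimes1).$$
The Hecke relation gives $1^\sharp=c$. Naturality of the braiding gives $T_N^\sharp=1\otimes\mathrm{db}\,\mathrm{ev}'$. Applying $\sharp$ to (6), we see that $\epsilon\otimes1_{V^*}$ factors in $\mathcal T$ through a direct sum of copies of $V^{\otimes N-1}$.

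Let $W$ be a word with equally many letters $V$ and $V^*$, at most $s$ of each. Move each $V^*$ by crossings next to its own copy of $\epsilon$. This gives a factorization
$$\epsilon^{\otimes s}\otimes1_W=\alpha_W\beta_W$$
through a direct sum of copies of $V^{\otimes Ns}$. We may assume that $\epsilon^{\otimes s}\otimes1_W$ fixes $\alpha_W$ on the left and $\beta_W$ on the right.

*Step 3: natural maps.* Choose $\eta\in\operatorname{Hom}_{\mathcal H_{Ns}}(X_{Ns},X'_{Ns})$ with $\eta\,\epsilon^{\otimes s}\ne0$. This is possible because $X_{Ns}\in\operatorname{add}X'_{Ns}$. Put $\eta_W=\omega'(\alpha_W)\,\eta\,\omega(\beta_W)$.

For $g:W\to W'$, the morphism $\beta_{W'}(1\otimes g)\alpha_W$ is a matrix over $\mathcal H_{Ns}$, so it commutes with $\eta$. Therefore
$$(1\otimes g)\,\eta_W=\alpha_{W'}\beta_{W'}(1\otimes g)\alpha_W\,\eta\,\beta_W=\alpha_{W'}\,\eta\,\beta_{W'}(1\otimes g)\alpha_W\beta_W=\eta_{W'}(1\otimes g).$$
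Take a suitable matrix coefficient in the factors $X_{Ns}$ and $X'_{Ns}$. We obtain maps $\omega(W)\to\omega'(W)$ which are natural on the words under consideration and equal to $1$ on the empty word. Extend them by zero to words with unequal numbers of $V$ and $V^*$.

*Step 4: the equivalence.* The coends of $(\omega,\omega)$ and $(\omega',\omega')$ are $H_R$ and $H_{R'}$. The coend of $(\omega,\omega')$ is nonzero. Indeed, a relation $1=0$ in it would involve only finitely many words, contradicting Step 3. By symmetry the coend of $(\omega',\omega)$ is nonzero too.

For two monoidal functors from a rigid category to finite dimensional vector spaces, nonzero mixed coends form a Hopf–Galois system. They give a monoidal equivalence of the comodule categories which carries $\omega$ to $\omega'$ [B2, Sch]. The equivalence is braided, since every finite dimensional comodule is a subquotient of a sum of comodules $\omega(W)$. ∎

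**Corollary 4.2.2.** *Let $(q^2+1)(q^3+1)\ne0$, and let $R$ be an even Hecke symmetry of rank $m$ over any field. Then the comodule category of $H_R$ is braided equivalent to that of quantum $GL(m)$.*

*Proof.* We have $\Lambda_R^k\ne0$ exactly when $X_k$ has a sign quotient. By assertion 1, the integers in the Main Theorem must therefore be $m$ and $0$. ∎

### 4.3. The Exceptional Parameters

The operators used below are known: see [Hi] for those of dimension two, and [Le] for the unitary ones.

**Proposition 4.3.1.** *If $(q^2+1)(q^3+1)=0$, assertions 1 and 2 fail for some Hecke operator with parameter $q$. For $q=-1$ it can be chosen closed. If $p=2$, this closed operator also violates the 1-dimensional source condition.*

*Proof.* Each property used below is preserved both by equality of summands and by an equivalence as in assertion 2.

*Case $q=-1$.* On a space with basis $a,b$, put $R=-S$, where
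$$S(aa)=aa+bb,\quad S(ab)=2ab+ba,\quad S(ba)=-ab,\quad S(bb)=bb .$$
Direct evaluation gives the braid relation and $(S-1)^2=0$. The partial transposes of $S^{\pm1}$ consist of two $2\times2$ blocks of determinant $\pm1$, so $R$ is closed. Here $\operatorname{Ker}(R+1)=\operatorname{Im}(R+1)$, which is false for every $R_{m|n}$.

Let $p=2$. Then $X_6$ is free over the subgroup generated by a transposition. A nonprojective Young module has a trivial summand on restriction to such a subgroup, since its vertex is a Sylow subgroup of a nontrivial Young subgroup. So the source condition would make $X_6$ projective. It would then contain the injective hull of the trivial submodule spanned by $b^{\otimes6}$. That hull has dimension $80$, by the decomposition matrix of $\mathfrak S_6$ [Ja], whereas $\dim X_6=64$.

*Case $q^2=-1$, $p\neq2$.* Let $A,B$ be anticommuting involutions of $K^2$. Put $\Theta=A\otimes B$ and $R=\frac12(q-1+(q+1)\Theta)$. Since $\Theta_1$ and $\Theta_2$ anticommute, $R$ is a Hecke operator and $X_3$ has no one-dimensional submodule. Every $X_3^\circ$ has one.

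*Case $q^2-q+1=0$, $p\ne3$.* Take $A,B$ on $K^3$ with $A^3=B^3=1$ and $AB=q^2BA$. Put $U=A\otimes B$ and $F=\frac13(1+U+U^2)$. Then $F_1F_2F_1=F_1/3$, and symmetrically. Since $(q+1)^2=3q$, the operator $R=q-(q+1)F$ is a Hecke operator.

It is not scalar, and $X_3$ has no sign submodule. So the only possible standard model is $R_{2|0}$. But the image of $\mathcal H_k$ on $X_k$ has dimension at most $3^{k-1}$. For $R_{2|0}$ this dimension is the $k$-th Catalan number, which is larger for large $k$. ∎

**Proposition 4.3.2.** *Let $q\ne-1$ be arbitrary, and let $\Lambda_R$ be finite dimensional with top degree $m$. Then assertion 1 holds for $R$ if and only if the Hilbert polynomial of $\Lambda_R$ has only real roots. In that case assertions 1–3 hold with the model $R_{m|0}$.*

*Proof.* Necessity follows from [S2, Theorem 3.8]. Conversely, write the polynomial as $\prod(1+x_iu)$; then all $x_i>0$. By Lemma 3.3.2, $(x|\varnothing)$ describes $R$, and it satisfies (N). Apply Theorem 3.3.1, or (1) if $e=\infty$, and then §§4.1 and 4.2. ∎

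## Appendix. Hecke Algebras

### A.1. Recollections

General references are [Ma] and [K1]. Here $e<\infty$.

**(a) Blocks.** We write $S^\lambda$ for Specht modules, with $S^{(k)}$ trivial, and $M^\gamma$ for permutation modules. The simple modules $D^\mu$ are indexed by the $e$-regular partitions. The module $S^\lambda$ can contain $D^\mu$ only if $\mu\trianglerighteq\lambda$, and $S^\mu$ contains it once.

Blocks are determined by the content $\beta=(\beta_i)_{i\in\mathbb Z/e}$, which counts nodes by residue, or equivalently by the $e$-core. The content of an $e$-hook is $\delta=(1,\dots,1)$. The weight of a partition with content $\beta$ is [Fa]
$$w(\beta)=\beta_0-\tfrac12\sum_i(\beta_i-\beta_{i+1})^2 .$$
For a core $\kappa$, the module $S^\kappa$ is simple and projective; $1_\kappa$ denotes a primitive idempotent belonging to it. The description of $K_0\otimes\mathbb Q$ in §2.1 is the realization of the basic representation of $\widehat{\mathfrak{sl}}_e$; see [LLT] and [Ma, Chapter 6].

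**(b) Words.** The generalized eigenspaces of the Murphy operators are indexed by words in $\mathbb Z/e$. If $Y$ is an $\mathcal H_{|\kappa|+k}$-module, the last $k$ Murphy operators make $1_\kappa Y$ a module over the affine Hecke algebra (the degenerate one if $q=1$). The words of $1_\kappa S^\mu$ are the residue words of the standard tableaux of shape $\mu/\kappa$.

The multiplicities of the words determine the class of an affine Hecke module. The induction product $\circ$ corresponds to shuffling words. It restricts to ordinary induction on the finite Hecke algebra. The sign involution exchanges the trivial and sign characters and negates residues.

**(c) Ladders.** The $l$-th ladder consists of the nodes with $i+(e-1)(j-1)=l$. Filling an $e$-regular $\mu$ ladder by ladder gives a word which occurs in $S^\nu$ only if $\nu\trianglelefteq\mu$ [LLT]. By (a), it is a word of $D^\mu$.

**(d) Imaginary modules.** Let $e\ge3$. A simple affine Hecke module of content $w\delta$ is *imaginary* if its words satisfy two conditions:

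- the content of each initial segment is a sum of copies of $\delta$ and of cyclic intervals containing $0$;
- the content of each final segment is a sum of copies of $\delta$ and of intervals not containing $0$.

This is semicuspidality for a balanced convex order. For each $1\le i\le e-1$ there is one imaginary module of content $\delta$ whose words end in $i$. The composition factors of its induction powers are said to have *colour* $i$; their words also end in $i$.

By [K2, Theorem 5.10] and [BK], over any field, the products $L_1\circ\dots\circ L_{e-1}$ with $L_i$ simple of colour $i$, possibly of degree zero, form a complete irredundant list of the simple imaginary modules.

### A.2. Extensions

The first assertion below is a familiar fact; compare [HN].

**Lemma A.2.** *Let $q\neq-1$. If $e\neq3$, every extension of signed Young modules splits. If $e=3$, such an extension splits provided it splits over $\mathcal H_3$.*

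*Proof.* By additivity and Mackey's formula, the relevant $\operatorname{Ext}^1$ embeds in a sum of extension groups between characters of parabolic subalgebras. The components of a class are obtained by restriction and projection.

Consider an extension of one such character by another. A generator $T_i$ on which the characters agree acts as a scalar, since $q\neq-1$. Any other generator has an eigenvector $(b_i,1)$ outside the submodule. The extension splits exactly when all these $b_i$ agree.

Commuting generators have $b_i=b_j$. For adjacent generators, the braid relation gives $(q^2+q+1)(b_i-b_{i+1})=0$. This settles $e\ne3$. If $e=3$, equality follows from splitting over $\langle T_i,T_{i+1}\rangle$, which is conjugate to $\mathcal H_3$. ∎

### A.3. Removing a Core

**Lemma A.3.** *Let $\kappa$ be a core and $D$ a simple module. Then $1_\kappa D$ is zero or a simple affine Hecke module. If it is nonzero, it determines $D$.*

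*Proof.* Let $E\subset1_\kappa D$ be simple, so that $D$ is a quotient of $S^\kappa\circ E$. Let $\beta$ be the content of $\kappa$. A shuffle with initial content $\beta$ exchanges a final segment of a word of $S^\kappa$ with an initial segment of a word of $E$. These segments have the same content $\gamma$.

Both $\beta-\gamma$ and $\beta+\gamma$ are contents of partitions, and
$$w(\beta+\gamma)+w(\beta-\gamma)=-\sum(\gamma_i-\gamma_{i+1})^2 .$$
Weights are nonnegative, so $\gamma$ is a multiple of $\delta$. Then $w(\beta-\gamma)\ge0$ forces $\gamma=0$.

Thus the part of $S^\kappa\circ E$ with initial content $\beta$ is just $S^\kappa\boxtimes E$. It follows that $1_\kappa D=E$, and that $D$ is the unique simple quotient of $S^\kappa\circ E$. ∎

### A.4. Change of Core

The next proof follows the idea of Brauer's second main theorem. Call an $\mathcal H_k$-module *negligible* if it is a summand of a module induced from $\mathcal H_{k-1}$, or equivalently from its own restriction.

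**Lemma A.4.** *Let $q\neq-1$ and $k\ge2$. Let $\varepsilon$ be an idempotent in a block $B'$ of $\mathcal H_N$ with core $\kappa$. If an $\mathcal H_{N+k}$-module $Y$ lies in a block with another core, then $\varepsilon Y$ is negligible.*

*Proof.* A nonempty core has a residue $i$ with a removable but no addable $i$-node. By the $\mathfrak{sl}_2$-relation [CR, Theorem 5.27 and §7], the identity functor of any block with this core is a summand of $i$-induction composed with $i$-restriction. All modules in such a block are therefore negligible.

It remains to treat the block $b$ of $\mathcal H_k$ with empty core, where $e\mid k$. It contains the trivial module, which is not negligible because $1+q+\dots+q^{k-1}=0$.

Write $\mathcal H_{N+k}=(\mathcal H_N\otimes\mathcal H_k)\oplus C$, where $C$ is spanned by the remaining standard basis elements. Let $z=z'+z''$ be the corresponding decomposition of the block idempotent with core $\kappa$. Both parts commute with $\mathcal H_N\otimes\mathcal H_k$.

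On any module $Y$, multiplication by $z''$ factors through $C\otimes_{\mathcal H_k}Y$. By the double coset decomposition, this is a sum of modules induced from subalgebras conjugate to $\mathcal H_j$ with $j<k$. So it is negligible.

Let $c$ be the eigenvalue of $z'$ on the block $B'\otimes b$. Suppose that the $B'\otimes b$-component of $Y$ is not negligible. Its $\mathcal H_k$-endomorphism ring, modulo maps factoring through negligible modules, is then nonzero. In this ring $z-c$ is nilpotent. Hence $c=1$ if $Y$ has core $\kappa$, and $c=0$ if $Y$ has another core.

To determine $c$, lengthen the first row of $\kappa$ to obtain a partition $\mu$ of $N+k$. The only subpartition of $\mu$ in $B'$ is also obtained by lengthening that row. So the $B'$-component of $S^\mu$ is a nonzero sum of trivial $\mathcal H_k$-modules, by Lemma A.2 and its proof. Thus $c=1$, and the lemma follows. ∎

### A.5. Steinberg Modules

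**Lemma A.5.** *Let $\ell=et$, where $t$ is a power of $p$ if $p>0$. Put $\lambda=(\ell-1)\sigma_m$.*

1. *The module $S^\lambda$ is simple, and it occurs in no other $S^\mu$ with at most $m$ rows.*
2. *Let $\varepsilon$ be a primitive idempotent belonging to $S^\lambda$, and let $k<\ell$. If $D$ is a composition factor of $S^\mu$, where $\mu\vdash|\lambda|+k$ has at most $m$ rows, then $\varepsilon D$ is a sum of summands of modules $M^\gamma$ with at most $m$ parts.*

*The same holds for $q=1$, $p=0$ and arbitrary $\ell$.*

*Proof.* In each column of $\lambda$, the hook lengths are congruent modulo $\ell$ and not divisible by $\ell$. So $S^\lambda$ is simple by Carter's criterion [JM]. For $q=1$, $p=0$, simplicity is automatic.

Let $G$ be quantum $GL(m)$, with natural module $U$. The tensor powers of $U$ are tilting modules, and the Hecke algebra maps onto their endomorphism rings [DPS]. By Steinberg's tensor product theorem, the induced module $\mathrm{St}=\nabla(\lambda)$ is simple, hence tilting [Do, Chapter 3].

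The module $\varepsilon U^{\otimes|\lambda|}$ is indecomposable tilting, with character $\sum_\mu[S^\mu:S^\lambda]s_\mu$ and highest weight $\lambda$. It is therefore $\mathrm{St}$. Comparing characters proves part 1.

Let $M$ be a polynomial $G$-module of degree $k$. Adding any weight of $M$ to $\lambda$ gives a dominant weight. By Kempf's vanishing theorem and the tensor identity [Do, Chapter 3], $\mathrm{St}\otimes M$ has a good filtration. The same argument applies to its dual, so it is tilting. Hence tensoring with $\mathrm{St}$ splits every short exact sequence of such modules $M$.

The simple module $D$ is the multiplicity space of an indecomposable tilting module $T$ in $U^{\otimes|\lambda|+k}$. Thus $\varepsilon D$ is the multiplicity space of $T$ in $\mathrm{St}\otimes U^{\otimes k}$. By the preceding paragraph, the multiplicity space of $T$ in $\mathrm{St}\otimes M$ is an exact functor of $M$. It is therefore represented by a projective module over the $q$-Schur algebra, and so it is a summand of a sum of weight space functors. The weight spaces of $U^{\otimes k}$ are the $M^\gamma$ with at most $m$ parts. ∎
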